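# Tight randomness rate for a single-photodiode quantum random number generator with multimode light

Claude

*Autonomous unpublished manuscript*

## Abstract

A laser and one lossy photodiode suffice to build a quantum random number generator (QRNG). The existing security proof for this design assumes a single stationary mode, linearizes the measurement, and bounds only the min-entropy. Here we prove composable finite-size security in an exact photon-counting model, for any multimode state of light, including states entangled across time and with an adversary. The proof covers finite detection bandwidth, arbitrary additive electronic noise and worst-case digitization errors. The only condition on the light is a minimum photon flux, which can be certified from the same photocurrent. Our rate exceeds the previous one by up to 0.72 bit per sample, and an explicit attack shows that it is optimal in the limit of bright light and fine resolution. With the model and published parameters of the original device, the extractable randomness rises from 3.41 to 3.93 bits per sample at the same block length, and to 4.37 for long blocks.

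## I. Introduction

Optical QRNGs based on vacuum fluctuations reach the speeds needed in cryptography [1–3]. Their security proofs account for quantum side information and detector bandwidth, but usually assume Gaussian excess noise [2,3]. Direct detection of shot noise offers simpler hardware [4]. Solar Nikolic *et al.* [5] showed that the non-unit efficiency of a single photodiode is itself a trusted source of entropy, whatever the distribution of the laser noise. They certified 3.67 bits of min-entropy per sample and extracted 3.41 Gbit/s. Their proof treats the photodiode as a quadrature detector for one stationary mode, and they left the multimode case open.

Other approaches to untrusted light need more hardware or simpler detector models. Drahi *et al.* [6] and Qiu *et al.* [7] work with photon numbers. They use three photodiodes and describe successive samples as separate measurements without memory. Zhou *et al.* [8] exploit trusted loss in an unbalanced homodyne detector, using a strong local oscillator and a numerical asymptotic bound. The bounds in Refs. [2,3,5–8] all concern min-entropy. Entropies of lower order are known to give better rates when they can be controlled [9–11], as recently shown for energy-constrained QRNGs [12].

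The difficulty is to handle untrusted multimode light and detector memory together. The source then chooses when each photon arrives, and each photon affects many samples. The record is a weighted sum of Bernoulli variables in a space whose dimension is the block length. Rényi entropies of such sums have been bounded in one dimension for orders $\alpha\ge2$ [13]. An optimal rate requires orders close to one and the exact Gaussian constant in every dimension.

We prove such a bound and use it to remove the single-mode, stationarity and linearization assumptions of Ref. [5], while raising the rate. We also prove an upper bound, and we show that a guarantee on mean optical power alone would not suffice. To our knowledge this is the first tight rate for a QRNG with untrusted multimode light and a detector with memory. The work is theoretical: all numbers are evaluations of closed formulas.

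## II. Results

### A. General idea

A photodiode of efficiency $\eta$ converts each incident photon with probability $\eta$. We grant the adversary the mode and arrival time of every photon, together with all electronic noise. What she cannot know is which photons are converted. This partition noise is the photon-counting form of the vacuum noise in Ref. [5], and it does not depend on the coherence of the light.

We show that the filtered partition noise has nearly the Rényi entropy of a Gaussian process with the same covariance. For a Gaussian variable, the collision entropy exceeds the min-entropy by $1/2$ bit, and the Shannon entropy exceeds it by $\frac12\log e\simeq0.72$ bit. This is the origin of the higher rate.

### B. Security analysis

We measure time in sampling periods and voltage in units of the analog-to-digital converter (ADC), and write $\log$ for the binary logarithm. A block consists of samples $j=1,\dots,n$. Our assumptions are as follows.

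- **A0.** Quantum mechanics is correct. No information leaves the detector during a run, including through the lost photons.
- **A1.** Every optical mode undergoes pure trusted loss followed by photon counting. The efficiency $\eta$ may depend on the mode, with $\eta(1-\eta)\ge p$. A photoelectron at time $t$ adds $h(j-t)$ to sample $j$. The response $h$ is continuous, vanishes outside $[0,L]$ for an integer $L$, and has a square-integrable derivative.
- **A2.** Electronic noise is additive and does not depend on which photons are lost. The ADC is causal, and it outputs a non-saturated code $f$ only if its input lies in an interval $J_f$ of length at most $w$. Both are otherwise arbitrary. Blocks containing a saturated code are rejected.
- **A3.** Time is divided into slots of length $\delta<1$. Each slot that meets $[1-L,n]$ contains at least $N$ incident photons. We write $\Phi=N/\delta$.

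The width $w$ includes digitization errors; in the notation of Ref. [5], $\log w=b_{\rm ADC}$. Assumption A3 need not hold with certainty. We denote by $\varepsilon_{\rm flux}$ the probability that it fails and the block is nevertheless accepted.

The analog samples are

$$
V_j=\sum_k B_k\,h(j-t_k)+V^{\rm el}_j , \tag{1}
$$

where photon $k$ arrives at time $t_k$, and $B_k\in\{0,1\}$ indicates its conversion. The detector enters the bound through $\|h\|^2=\int h^2dt$ and

$$
S_h(\lambda)=\sum_{l\in\mathbb Z}|\hat h(\lambda+2\pi l)|^2,\qquad
\Omega^2=\operatorname*{ess\,sup}_\lambda\frac{\sum_l(\lambda+2\pi l)^2|\hat h(\lambda+2\pi l)|^2}{S_h(\lambda)} . \tag{2}
$$

Thus $\Omega$ is the largest root-mean-square frequency that is aliased onto any $\lambda$. A coherent beam of flux $\Phi_0$ produces the power spectral density (PSD) $\eta\Phi_0S_h$, so $S_h$ follows from a shot-noise calibration. The trusted part of the noise has PSD $S=p\Phi S_h$.

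We call A0–A3 the *photon model*. For comparison we also treat the *quadrature model* of Ref. [5]. There $V$ is the sum of an arbitrary untrusted signal and an independent stationary Gaussian process. The PSD $S$ of that process is $1-\eta$ times the PSD of the vacuum noise. In the quadrature model $J_f$ may be any set of measure at most $w$.

An output $K$ of $\ell$ bits is $\varepsilon$-secure if, weighted by the acceptance probability, its joint state with the seed and the environment $E$ is within trace distance $\varepsilon$ of the state in which $K$ is uniform and independent. For $1<\alpha\le2$, put $e_\alpha=\alpha^{1/(\alpha-1)}$ and

$$
R_\alpha(W)=\sup_{0\le\theta\le1}\int_0^{2\pi}\frac{d\lambda}{4\pi}\,
\log\left[\theta+(1-\theta)\frac{2\pi e_\alpha S(\lambda)}{W^2}\right]. \tag{3}
$$

**Theorem 1 (extractable randomness).** *Toeplitz hashing of a block to*

$$
\ell\le nR_\alpha(W)-\frac{\alpha}{\alpha-1}\log\frac1{\varepsilon_{\rm hash}}+2 \tag{4}
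$$

*bits is secure in the following cases.*

*(a) In the quadrature model it is $\varepsilon_{\rm hash}$-secure, with $W=w$.*

*(b) In the photon model, define*

$$
\rho=\frac{2\Omega\delta}{\pi},\qquad
r=\frac1{1-\rho}\sqrt{\frac{\Omega}{p\Phi}},\qquad
s=\frac{1+\rho}{1-\rho}\,\frac{\|h\|}{4\pi}\sqrt{\frac{\Omega\ln(1/r)}{p}} . \tag{5}
$$

*Suppose that $\rho<1$, $r\le0.01$ and $\alpha\ge2-7p$. Then the output is $(\varepsilon_{\rm hash}+\varepsilon_{\rm flux})$-secure, with*

$$
W=\frac{e^{12r}}{1-\rho}\left[w+2s\left(b+\frac1b\right)\right]e^{2\varphi(b)/b}. \tag{6}
$$

*Here $b>0$ is arbitrary and $\varphi$ is the standard normal density.*

The entire cost of dropping the quadrature approximation is the change from $w$ to $W$. For a bright beam, $r$ is of the order of the relative shot noise, and $s$ is of the order of the signal of one photoelectron. Hence $W/w$ can be brought to one as $\Phi\to\infty$ and $\delta\to0$ at fixed $S$. The choice $\alpha=2$ is allowed for every efficiency. All orders are allowed when $p\ge1/7$, which includes $0.18\le\eta\le0.82$.

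To compare with Ref. [5], set $\theta=0$ and let $\sigma_c^2=\exp\int_0^{2\pi}\frac{d\lambda}{2\pi}\ln S$ be the conditional variance. Then

$$
R_\alpha(W)\ge\log\frac{\sqrt{2\pi}\,\sigma_c}{W}+\frac12\log e_\alpha . \tag{7}
$$

For $W=w$, the first term is the bound of Ref. [5], up to its saturation penalty and terms of order $\sigma_c^{-2}$. The second term is the gain. It grows from $0.5$ at $\alpha=2$ to $0.72$ as $\alpha\to1$. Choosing $\theta>0$ keeps the bound finite when $S$ vanishes on a band, in which case $\sigma_c=0$.

**Theorem 2 (optimality).** *In the photon model there is an allowed choice of light and electronics with the following property. Any $\varepsilon$-secure procedure that acts on the codes and a public seed, and accepts with probability $P_{\rm acc}$, satisfies*

$$
(P_{\rm acc}-\varepsilon)\,\ell\le n\int_0^{2\pi}\frac{d\lambda}{4\pi}
\log\left[2\pi e\left(\frac{(1+\rho)^2S(\lambda)}{w^2}+\frac1{12}\right)\right]+o(n). \tag{8}
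$$

*In the quadrature model the same holds with $\rho=0$, in the limit of strong squeezing.*

For long blocks and $p\ge1/7$, the two bounds differ per sample by at most

$$
\log\frac{(1+\rho)W}{w}+\int_0^{2\pi}\frac{d\lambda}{4\pi}\log\left(1+\frac{w^2}{12S(\lambda)}\right). \tag{9}
$$

The first term vanishes for bright light and the second for fine resolution. In this limit the optimal rate is $\log(\sqrt{2\pi e}\,\sigma_c/w)$. In particular, the ADC penalty $\log w$ cannot be reduced without further knowledge of the ADC.

Assumption A3 cannot be replaced by a bound on the mean power. In Methods G we construct a pulse train with the nominal mean power and a constant mean sampled signal. At fine resolution it yields only about half the entropy. The single-mode assumption therefore cannot simply be deleted from the earlier proof.

A3 can, however, be tested with the same photodiode. Suppose that the photocurrent also feeds a single-pole filter of time constant $\tau$, with output $I(t)=\sum_{t_k\le t}B_ke^{-(t-t_k)/\tau}$. A trusted comparator accepts the block only if $I_-\le I(t)\le I_+$ throughout the relevant slots. Its own noise must be covered by these thresholds.

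**Corollary (no assumption on the light).** *Let all efficiencies be at most $\eta_+$, and let $K_0=I_-\delta/\tau-(I_+-I_-)$. For any $N<K_0/\eta_+$ and any state of light,*

$$
\varepsilon_{\rm flux}\le\exp\left[-2(K_0-\eta_+N)^2/N\right]. \tag{10}
$$

For a bright beam with relative fluctuations much smaller than $\delta/\tau$, and a common efficiency $\eta_+$, the certified flux approaches the true flux.

### C. Application to a characterized system

Reference [5] reports a conditional vacuum standard deviation of 2581, $\eta<0.81$ and $b_{\rm ADC}=7.80$, at 1 GS/s. These values give $\sigma_c=1125$, $w=222.9$ and $\log(\sqrt{2\pi}\sigma_c/w)=3.66$, against a quoted 3.67. Its extractor maps 492 samples to 1680 bits with $\varepsilon_{\rm hash}=10^{-17}$. With the same block and error, Theorem 1(a) gives 1936 bits.

The photon model needs data that were not published, so for it we can only give an illustration. The reported 662 µW at 850 nm corresponds to $\Phi_0=2.83\times10^6$ photons per sample. The reported total noise of 5043 ADC units gives $\|h\|\le3.4$, provided the laser is not below the shot-noise level. We take $p=0.1539$ and assume interval-shaped ADC cells, $\Omega=8$, $L\le10^3$, $\delta=0.01$ and $N=26\,000$. This $N$ lies more than 13 Poisson standard deviations below the mean.

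Then $\rho=0.051$, $r=0.0047$ and $s=5.0$. The choice $b=3$ gives $W=286.5$. The larger width costs 0.36 bit per sample, and the flux margin $\Phi/\Phi_0$ costs 0.06 bit.

| Analysis | Light | $n$ | $\alpha$ | Bits per sample |
|---|---|---|---|---|
| Ref. [5], extracted | single mode | 492 | – | 3.41 |
| Ref. [5], min-entropy | single mode | $\infty$ | – | 3.67 |
| Theorem 1(a) | single mode | 492 | 2 | **3.93** |
| Theorem 1(a) | single mode | $10^6$ | 1.01 | **4.37** |
| Theorem 1(b), illustrative | any state obeying A3 | $10^6$ | 1.01 | **3.94** |

*Table I. Randomness per sample for $\varepsilon_{\rm hash}=10^{-17}$. At 1 GS/s the entries are also rates in Gbit/s. Calibration failure probabilities add to the security error in every row.*

The table takes the published calibration at face value. That calibration sets the vacuum PSD to zero below 3 MHz, a fraction $z=0.006$ of the band, which would strictly imply $\sigma_c=0$. Suppose instead that the quoted value is an average over the remaining band. Then $\theta=z$ in Eq. (3) replaces a rate $R$ by at least $(1-z)R-\frac12H_{\rm bin}(z)$, where $H_{\rm bin}$ is the binary entropy. With this correction, and with the lower confidence limit 2400 in place of 2581, the last two rows become 4.21 and 3.79 for a single block. Both still exceed the earlier min-entropy.

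## III. Discussion

We have shown that a single lossy photodiode produces secure randomness from multimode light without any linearization, and we have determined the optimal rate for bright light and fine resolution. This settles the multimode question raised in Ref. [5]. The original device could extract 15% more bits by enlarging its Toeplitz matrix, and 28% more with long blocks. We have not addressed real-time hashing of such blocks.

Lemmas 2 and 3 below concern only sums of independent binary variables. They therefore also apply to the choice of arm made by each photon in the balanced scheme of Ref. [6], where they allow for detector memory and give the same gain over min-entropy.

Several limitations remain. The detector must be linear and trusted, and its response must be characterized beyond the Nyquist frequency to determine $\Omega$. For $p<1/7$, our bound in the photon model gains at least the half bit of collision entropy before the correction (6), but does not reach the Shannon limit. Efficiencies above 0.82 can be brought into the tight range by a trusted attenuator, which also increases the partition noise.

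## IV. Methods

### A. Reduction to a classical problem

We resolve the field into modes of arbitrarily short duration, with any spectral, spatial and polarization labels. By A1, registering $K_\mu$ photoelectrons in each mode $\mu$ corresponds to the operator

$$
\bigotimes_\mu\sum_{N_\mu\ge K_\mu}\binom{N_\mu}{K_\mu}\eta_\mu^{K_\mu}(1-\eta_\mu)^{N_\mu-K_\mu}\,|N_\mu\rangle\langle N_\mu| .
$$

This operator is diagonal in the Fock basis. As in Ref. [6], a prior measurement of all $N_\mu$ therefore leaves the joint state of the record and $E$ unchanged.

Let $\omega$ collect the photon numbers, the electronic noise and the internal variables of the ADC. Given $\omega$, the $B_k$ are independent Bernoulli variables, and the state of $E$ does not depend on them. The accepted part of the state is

$$
\int d\mathsf P(\omega)\sum_fP_\omega(f)\,|f\rangle\langle f|\otimes\rho_E^\omega , \tag{11}
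$$

where $P_\omega(f)$ is the probability of accepting with the code string $f$. By the triangle inequality, it suffices to prove security for each classical distribution $P_\omega$. Configurations that violate A3 contribute at most $\varepsilon_{\rm flux}$.

For any other configuration, we select exactly $N$ photons in each relevant slot and add the $B_k$ of all remaining photons to $\omega$. From now on $k$ runs over the selected photons, and $p_k=\eta_k(1-\eta_k)\in[p,1/4]$.

In the quadrature model, the measurement is diagonal in the input quadratures [5]. Equation (11) then holds with their values in $\omega$. Given $\omega$, the vector $V$ is Gaussian, and its covariance is the Toeplitz matrix with symbol $S$.

We must lower bound $H_\alpha(P_\omega)=\frac1{1-\alpha}\log\sum_fP_\omega(f)^\alpha$. We write $\alpha'=\alpha/(\alpha-1)$.

### B. Finite detection bandwidth

Let $\mathbf h_k=(h(j-t_k))_{j=1}^n$. Given $\omega$, the covariance of $V$ is $\Sigma=\sum_kp_k\mathbf h_k\mathbf h_k^{\mathsf T}$. Let $G_{ij}=\int h(i-t)h(j-t)\,dt$ be the Toeplitz matrix with symbol $S_h$. It is positive definite because shifts of a nonzero compactly supported function are linearly independent.

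**Lemma 1.** *For any arrival times compatible with A3, and all $\xi\in\mathbb R^n$,*

$$
(1-\rho)^2p\Phi\,G\le\Sigma\le(1+\rho)^2\big(\max_kp_k\big)\Phi\,G,\qquad
(\xi\cdot\mathbf h_k)^2\le r^2\,\xi^{\mathsf T}\Sigma\xi . \tag{12}
$$

*Proof.* We follow the irregular-sampling argument of Gröchenig [14]. Put $u(t)=\sum_j\xi_jh(j-t)$, which is supported in $[1-L,n]$. Then $\|u\|^2=\xi^{\mathsf T}G\xi$, and Plancherel's theorem gives $\|u'\|\le\Omega\|u\|$.

Divide the photons into $N$ groups, each with one photon per slot. For a given group, let $\tilde u$ equal $u(t_k)$ on the slot of photon $k$. Wirtinger's inequality states that $\|y\|\le(2\delta/\pi)\|y'\|$ on an interval of length at most $\delta$, if $y$ vanishes at one endpoint. Applying it on both sides of each $t_k$ gives $\|u-\tilde u\|\le\rho\|u\|$. Hence

$$
(1-\rho)^2\|u\|^2\le\delta\sum_{k\in\text{group}}u(t_k)^2\le(1+\rho)^2\|u\|^2 .
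$$

Summing over the groups proves the first claim. The second follows from the first and from $u(t)^2\le\int|uu'|\le\Omega\|u\|^2$. ∎

### C. Rényi entropy of the partition noise

The next lemma is the main step. Its error per coordinate does not depend on the dimension.

**Lemma 2.** *Let $B_k$ be finitely many independent Bernoulli variables with means $\eta_k$ and variances $p_k\ge p$. Let $a_k\in\mathbb R^m$ satisfy $\sum_kp_ka_ka_k^{\mathsf T}=\mathbb 1$ and $|a_k|\le r\le0.01$. Put $\kappa=r^2\ln(1/r)/4\pi^2$, and let $q$ be the density of*

$$
Y=\sum_k(B_k-\eta_k)a_k+\sqrt\kappa\,Z ,
$$

*where $Z$ is an independent standard normal vector. If $1<\alpha\le2$ and $\alpha\ge2-7p$, then*

$$
\int q^\alpha\le\left(\frac{e^{12r}}{\sqrt{2\pi e_\alpha}}\right)^{m(\alpha-1)} . \tag{13}
$$

Without the factor $e^{12r}$, the right side is the exact value for a standard Gaussian.

*Proof.* Discard any vanishing $a_k$. Put $r_k=|a_k|$, $\hat a_k=a_k/r_k$ and $c_k=p_kr_k^2$. Then $\sum_kc_k\hat a_k\hat a_k^{\mathsf T}=\mathbb 1$, so $\sum_kc_k=m$ and $|y|^2=\sum_kc_k(\hat a_k\cdot y)^2$. Under this condition, the Brascamp–Lieb inequality in Ball's form [15] states that

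$$
\int_{\mathbb R^m}\prod_kG_k(\hat a_k\cdot y)^{c_k}\,dy\le\prod_k\left(\int_{\mathbb R}G_k\right)^{c_k} \tag{14}
$$

for nonnegative integrable $G_k$. The same inequality follows with the standard Gaussian measure on both sides. Combining (14) with Fourier analysis is a known way to bound the maximum of a density [15,16]. We add a Gaussian weight in order to reach orders below two.

*Step 1: splitting the integral.* Let $\beta=\alpha-1$ and $\gamma=2-\alpha$, so that $\beta+\gamma=1$ and $\gamma\le7p$. Hölder's inequality gives

$$
\int q^\alpha\le I_1^\beta I_2^\gamma,\qquad
I_1=\int q^2e^{\gamma|y|^2/2}dy,\qquad
I_2=\mathbb E\,e^{-\beta|Y|^2/2}. \tag{15}
$$

Below, $g$ is a standard normal vector, and $\mathbb E_x$ is the average over a standard normal scalar $x$.

*Step 2: one photon.* Let $\Lambda_k(v)=\ln\mathbb E\,e^{v(B_k-\eta_k)}$, and let $\tilde\eta$ be the mean of $B_k$ after tilting by $e^{vB_k}$. Then $\Lambda_k''=\tilde\eta(1-\tilde\eta)$ and $\Lambda_k'''=\Lambda_k''(1-2\tilde\eta)$. It follows that $p_ke^{-|v|}\le\Lambda_k''\le1/4$ and $|\Lambda_k'''|\le1/(6\sqrt3)<1/10$. Therefore

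$$
\Lambda_k(v)\le\min\left\{\frac{p_kv^2}{2}+\frac{|v|^3}{60},\ \frac{v^2}{8}\right\}, \tag{16}
$$

and

$$
\left|\mathbb E\,e^{(v+i\psi)(B_k-\eta_k)}\right|^2
=e^{2\Lambda_k}\left[1-2\Lambda_k''(1-\cos\psi)\right]
\le e^{2\Lambda_k(v)-2p_ke^{-|v|}(1-\cos\psi)} . \tag{17}
$$

*Step 3: the Fourier integral in $I_1$.* Write $e^{\gamma|y|^2/2}=\mathbb E_ge^{\sqrt\gamma\,g\cdot y}$ and apply Plancherel's theorem to $q(y)e^{\sqrt\gamma\,g\cdot y/2}$. With $v_k=\sqrt\gamma\,g\cdot a_k/2$, Eq. (17) gives

$$
I_1\le\mathbb E_g\left[e^{\kappa\gamma|g|^2/4+2\sum_k\Lambda_k(v_k)}\int\frac{d\xi}{(2\pi)^m}\prod_kG_k(\hat a_k\cdot\xi)^{c_k}\right],
$$

where

$$
G_k(x)=e^{-\kappa x^2-z_k(1-\cos r_kx)},\qquad z_k=2e^{-|v_k|}/r_k^2 .
$$

We fold $\int G_k$ onto one period of the cosine. The periodized Gaussian has positive Fourier coefficients, so it is largest at the origin. Its value there is

$$
\sum_le^{-4\pi^2\kappa l^2/r_k^2}\le\sum_lr^{l^2}\le1+2.001r .
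$$

For the remaining factor we use, for every $z>0$,

$$
\int_{-\pi}^{\pi}e^{-z(1-\cos\psi)}d\psi\le\sqrt{\frac{2\pi}{z}}\left(1+\frac1{2z}\right). \tag{18}
$$

To prove (18), insert $1\le\cos(\psi/2)+\psi^2/8$. The substitution $x=\sin(\psi/2)$ bounds the first term by $\sqrt{2\pi/z}$. The inequality $1-\cos\psi\ge2\psi^2/\pi^2$ bounds the second by $\sqrt{2\pi/z}\,\pi^3/(64z)$, and $\pi^3/64<1/2$.

Together these estimates give

$$
\int G_k\le(1+2.001r)\sqrt\pi\,e^{|v_k|/2}\left(1+\tfrac14r^2e^{|v_k|}\right)\le\sqrt\pi\,e^{2.01r+3|v_k|/2}.
$$

We now apply (14) first to $\xi$ and then to $g$, and obtain

$$
I_1\le(4\pi)^{-m/2}e^{2.01rm}\prod_k\left(\mathbb E_xe^{A_k(x)}\right)^{c_k}, \tag{19}
$$

where

$$
A_k(x)=\frac{\kappa\gamma x^2}{4}+\frac{2\Lambda_k(v)}{c_k}+\frac{3|v|}{2},\qquad v=\frac{\sqrt\gamma\,r_kx}{2}.
$$

*Step 4: the scalar average.* We have $\kappa/4\le3\times10^{-4}r$ and $\gamma/p_k\le7$. The two bounds in (16) then give, respectively,

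$$
A_k\le\frac{\gamma x^2}4+rD(x),\qquad D(x)=\frac34|x|+3\times10^{-4}x^2+\frac{|x|^3}{32},
$$

and

$$
A_k\le\frac7{16}x^2+\frac\kappa4x^2+\frac38r(1+x^2)\le\frac49x^2+0.004 .
$$

Using $e^A\le e^{A_0}+(A-A_0)_+e^A$ with $A_0=\gamma x^2/4$, we find

$$
\mathbb E_xe^{A_k}\le\sqrt{2/\alpha}+re^{0.004}\,\mathbb E_x\!\left[D(x)e^{4x^2/9}\right]
=\sqrt{2/\alpha}+3re^{0.004}\,\mathbb E_xD(3x).
$$

Since $\mathbb E_x|x|=\sqrt{2/\pi}$ and $\mathbb E_x|x|^3=2\sqrt{2/\pi}$, we have $\mathbb E_xD(3x)<3.15$. Hence $\mathbb E_xe^{A_k}\le\sqrt{2/\alpha}\,(1+9.5r)$, and

$$
I_1\le(2\pi\alpha)^{-m/2}e^{11.6rm}. \tag{20}
$$

*Step 5: the bound on $I_2$.* Write $e^{-\beta|Y|^2/2}=\mathbb E_ge^{i\sqrt\beta\,g\cdot Y}$. Equation (17) at $v=0$, followed by (14), gives

$$
I_2\le\prod_k\left(\mathbb E_xe^{-C_k(x)}\right)^{c_k},\qquad C_k(x)=\frac{1-\cos(\sqrt\beta\,r_kx)}{r_k^2}\ge0 .
$$

Now $0\le\beta x^2/2-C_k\le\beta^2r^2x^4/24$, so $e^{-C_k}\le e^{-\beta x^2/2}+\beta^2r^2x^4/24$. The average is thus at most $\alpha^{-1/2}+\beta^2r^2/8\le\alpha^{-1/2}e^{\beta r^2}$, and

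$$
I_2\le\alpha^{-m/2}e^{\beta r^2m}. \tag{21}
$$

Inserting (20) and (21) into (15) gives $\int q^\alpha\le(2\pi)^{-m\beta/2}\alpha^{-m/2}e^{12r\beta m}$, which is (13). ∎

### D. ADC digitization error

The Gaussian term in Lemma 2 is only a tool of the proof. The next lemma removes it and accounts for the ADC.

**Lemma 3.** *Let $V\in\mathbb R^m$, the codes $F$ and an acceptance event be jointly distributed, with $V_j\in J_{F_j}$ for all $j$ upon acceptance. Let $\zeta$ be an independent centered Gaussian vector whose components have variance at most $s^2$. Suppose that $V+\zeta$ has density $q$, and let $P(f)=\Pr[F=f,\text{accept}]$. Then*

$$
\sum_fP(f)^\alpha\le w_1^{m(\alpha-1)}\int q^\alpha,\qquad
w_1=\left[w+2s\left(b+\frac1b\right)\right]e^{2\varphi(b)/b}. \tag{22}
$$

*If $V$ itself has density $q$, the inequality holds with $w_1=w$ for arbitrary sets $J_f$ of measure at most $w$.*

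*Proof.* Extend each interval $J_{f_j}$ by $sb$ on both sides. Let $d_{f_j}(y)$ be $b/s$ times the distance from $y$ to the extended interval. Then $\int e^{-d_{f_j}}\le w+2sb+2s/b$. For $v\in J_{f_j}$,

$$
\mathbb E\,d_{f_j}(v+\zeta_j)\le b\,\mathbb E_x(|x|-b)_+\le2b\,\varphi(b)\int_0^\infty te^{-bt}dt=\frac{2\varphi(b)}{b}.
$$

Let $q_f$ be the subnormalized density of $V+\zeta$ on the event $\{F=f,\text{accept}\}$. Put $\Psi_f(y)=\exp[-\sum_jd_{f_j}(y_j)/\alpha']$. Jensen's inequality over $\zeta$, followed by Hölder's inequality, gives

$$
P(f)\,e^{-2m\varphi(b)/(b\alpha')}\le\int\Psi_f\,q_f\le\left(w+2sb+\frac{2s}b\right)^{m/\alpha'}\|q_f\|_\alpha .
$$

Raise this to the power $\alpha$ and sum over $f$. Since $\sum_fq_f\le q$, we have $\sum_fq_f^\alpha\le q^\alpha$, which proves (22). For the last statement, take $\zeta=0$ and let $\Psi_f$ be the indicator of $\prod_jJ_{f_j}$. ∎

### E. Entropy of a block

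Fix a set $T$ of $m$ samples, and denote restrictions to it by a subscript. Discarding the other samples cannot increase $H_\alpha$.

In the photon model, put $a_k=\Sigma_T^{-1/2}\mathbf h_{k,T}$. Lemma 1, applied to vectors $\xi$ supported on $T$, gives $|a_k|\le r$. The noise $\zeta=\sqrt\kappa\,\Sigma_T^{1/2}Z$ has component variances at most $\kappa(1+\rho)^2\Phi\|h\|^2/4=s^2$. Up to a shift, $V_T+\zeta$ equals $\Sigma_T^{1/2}Y$. Lemmas 2 and 3 and the lower bound on $\Sigma$ therefore give

$$
H_\alpha(P_\omega)\ge\frac12\log\det\frac{2\pi e_\alpha\Sigma_T}{e^{24r}w_1^2}\ge\frac12\log\det M_T , \tag{23}
$$

where $M$ is the Toeplitz matrix with symbol $2\pi e_\alpha S/W^2$.

In the quadrature model, the last statement of Lemma 3 and the Gaussian integral give the same final bound with $W=w$. The bound is trivial if $M_T$ is singular or $T$ is empty.

The expansion of a determinant in principal minors reads

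$$
\det[\theta\mathbb 1+(1-\theta)M]=\sum_T\theta^{n-|T|}(1-\theta)^{|T|}\det M_T .
$$

The weights sum to one, so some $\det M_T$ is at least as large as the left side. An $n\times n$ Toeplitz matrix with nonnegative symbol $\sigma$ has determinant at least $\exp\left(n\int_0^{2\pi}\frac{d\lambda}{2\pi}\ln\sigma\right)$ [17]. We conclude that

$$
H_\alpha(P_\omega)\ge nR_\alpha(W). \tag{24}
$$

### F. Extracting random numbers

We use privacy amplification with Rényi entropies [10,11], and include the short interpolation proof. Under a uniformly random Toeplitz matrix $\mathsf H$, two distinct strings collide with probability exactly $2^{-\ell}$. Consider the linear map

$$
(\mathcal TP)(\mathsf H,K)=\sum_{f:\,\mathsf Hf=K}P(f)-2^{-\ell}\sum_fP(f),
$$

with norms that average over $\mathsf H$ and sum over $K$. Then $\|\mathcal TP\|_1\le2\|P\|_1$ and $\|\mathcal TP\|_2^2=(1-2^{-\ell})\|P\|_2^2$. The Riesz–Thorin theorem gives $\|\mathcal TP\|_\alpha\le2^{2/\alpha-1}\|P\|_\alpha$. By Hölder's inequality, the distance from the ideal output is

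$$
\frac12\|\mathcal TP_\omega\|_1\le\frac12\,2^{\ell/\alpha'}\|\mathcal TP_\omega\|_\alpha\le2^{[\ell-H_\alpha(P_\omega)-2]/\alpha'}. \tag{25}
$$

Equations (11), (24) and (25) prove Theorem 1. ∎

The theorem extends to a run of blocks that share one seed and are released only if all are accepted. The outputs are replaced by uniform strings one at a time, starting from the last, so the errors add. This requires (24) to hold conditioned on earlier blocks.

In the photon model we skip $L$ samples between blocks, so that earlier codes do not depend on the selected photons. This guard interval is included in Table I. In the quadrature model with $\theta=0$, none is needed. Conditioned on past samples, the determinant of the covariance is a product of $n$ prediction variances, each at least $\sigma_c^2$.

### G. Attacks

*Proof of Theorem 2.* Let the ADC be a uniform quantizer of step $w$. Let the electronic noise cancel the mean signal and add a vector $U$, uniform on $[-w/2,w/2]^n$ and known to the adversary. Denote the centered optical signal by $X$ and its covariance by $\Sigma$.

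We use the dither identity of Zamir and Feder [18]; see Ref. [19] for its recent use with colored noise. If $\tilde q$ is the density of $X+U$, then $\Pr[F=f\,|\,U=u]=w^n\tilde q(wf-u)$. As $f$ and $u$ vary, $wf-u$ covers $\mathbb R^n$ once. Hence $H(F|U)$ equals the differential entropy of $X+U$ minus $n\log w$. Since the Gaussian maximizes entropy at fixed covariance,

$$
H(F|U)\le\frac12\log\det\left[2\pi e\left(\frac{\Sigma}{w^2}+\frac{\mathbb 1}{12}\right)\right]. \tag{26}
$$

A finite ADC range only merges codes and cannot raise this entropy. Further noise known to the adversary does not change the bound.

Now send a Fock state with exactly $N$ photons per slot, in modes with $\eta(1-\eta)=p$. Lemma 1 gives $\Sigma\le(1+\rho)^2p\Phi\,G$. By Szegő's limit theorem [17], the right side of (26) is then at most the right side of (8). In the quadrature model, squeezed inputs bring $\Sigma$ arbitrarily close to the Toeplitz matrix with symbol $S$.

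Conditioned on acceptance, an $\varepsilon$-secure output is within distance $\varepsilon/P_{\rm acc}$ of uniform. Continuity of the conditional entropy shows that its entropy, given $U$ and the seed, is at least $\ell(1-\varepsilon/P_{\rm acc})-1$. Therefore $(P_{\rm acc}-\varepsilon)\ell\le H(F|U)+1$. ∎

*Pulsed light.* Send Fock pulses of $2\Phi$ photons at the times $t_0+2l$, $l\in\mathbb Z$, so that the mean flux is $\Phi$. The mean of $V_j$ depends only on the parity of $j$. The difference between its two values is proportional to $\sum_l(-1)^lh(l-t_0)$. This continuous function changes sign under $t_0\to t_0+1$, so it vanishes for some $t_0$. For that $t_0$ the mean sampled signal is constant.

At most $(n+L+1)/2$ pulses affect the block, so the rank of $\Sigma$ is at most this number. By (26), for long blocks the entropy per sample is at most $\frac12\log(1/w)+O(1)$ as $w\to0$ in the bound. The rate in (7) for the quadrature model instead grows as $\log(1/w)$.

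### H. Certifying the photon flux

Integrating the filter equation shows that the number of photoelectrons in a slot $(t,t+\delta]$ is exactly

$$
I(t+\delta)-I(t)+\frac1\tau\int_t^{t+\delta}I(t')\,dt' .
$$

If the comparator accepts, this number is at least $K_0$ in every relevant slot.

Fix incident photon numbers that violate A3, and choose one slot with fewer than $N$ photons. Its photoelectron count is a sum of fewer than $N$ independent Bernoulli variables, with total mean at most $\eta_+N$. By Hoeffding's inequality [20], it reaches $K_0$ with probability at most $\exp[-2(K_0-\eta_+N)^2/N]$. Averaging over the photon numbers proves (10). Lemma 3 allows an arbitrary acceptance event, so the test does not affect the rest of the proof. ∎
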